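\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25.4mm, bottom=25.4mm, left=30mm, right=30mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\begin{document}
\title{Periods and Entropy for Polynomial Triangular Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the relation between periods and topological entropy is
studied for polynomial triangular maps. It is shown that in every
dimension at least three there is a polynomial triangular map of the cube
which has arbitrarily large entropy, although all its periods are powers
of $2$. So Misiurewicz's characterization of zero entropy fails for
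polynomial triangular maps.

Moreover, all periodic points of these maps are hyperbolic, and their
number grows at most quadratically with the period. The case of the square
remains open.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem of topological dynamics is to decide how much the periodic
orbits of a map tell about its complexity. For interval maps there are two
classical answers. By Sharkovsky's theorem \cite{Sh64}, periods force one
another in a fixed linear order. By the theorem of Misiurewicz \cite{M79},
one half of which is due to Bowen and Franks \cite{BF76}, the entropy is
zero if and only if every period is a power of $2$.

\medskip

We need some notation in order to go beyond the interval. Let $I=[0,1]$.
A continuous map $F:I^d\to I^d$ is called {\em triangular} if it has the
form
$$F(x_1,\ldots,x_d)=\big(F_1(x_1),F_2(x_1,x_2),\ldots,
F_d(x_1,\ldots,x_d)\big).$$
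It is of {\em type $2^\infty$} if the periods of its periodic points are
exactly $1,2,4,8,\ldots$. We write $h(F)$ for its topological entropy and
$Fix(F)$ for its set of fixed points.

In \cite{K79}, Kloeden proved that Sharkovsky's theorem holds for
triangular maps in every dimension. This led to Sharkovsky's program of
deciding which characterizations of zero entropy remain valid for
triangular maps, see \cite{FPS95,Ko99,D13}. Misiurewicz's theorem is not
one of them. Kolyada \cite{Ko92} constructed a triangular map of the
square of type $2^\infty$ with positive entropy, and Balibrea, Esquembre
and Linero \cite{BEL95} gave such maps of class $C^r$ for every finite $r$.

\medskip

These maps are assembled from infinitely many pieces. A horseshoe has to
be destroyed over each of infinitely many periodic orbits of the base, and
kept over the solenoid on which these orbits accumulate. It is natural to
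ask whether Misiurewicz's theorem is restored for polynomial maps, where
only finitely many coefficients are available. As far as we know, this has
been open in every dimension $d\geq 2$.

We show that the answer is negative for every $d\geq 3$: {\em there are
polynomial triangular maps of $I^d$ of type $2^\infty$ with arbitrarily
large entropy} (Theorem \ref{main}). We do not settle the case $d=2$.

\medskip

Our maps have the form $(f(x),f(y),g(x,y,z))$, where $f$ is the quadratic
Feigenbaum map. Some ingredients of the construction are known from other
settings. One fibre is collapsed to a point, as in the pinched skew
products of \cite{GOPY84}. Its image is put on a repelling orbit by an
inductive choice of parameters, as for the sink-source orbits of
\cite{J09}, and the contact is required at the level of jets, as for the
paratangencies of \cite{B16}. The new point is that a single polynomial
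inequality distinguishes a minimal set of $f\times f$ from all nearby
periodic orbits.

\medskip

In section 2, we collect the facts that we use about the Feigenbaum map.
In section 3, we study the product of two solenoids and find the
polynomial inequality. In section 4, we construct the polynomial $g$.
In section 5, we estimate the entropy, determine the periodic points, and
prove the main theorem.

\section{Preliminaries}

Let $F$ be a continuous map of a compact metric space. A set is
{\em $(K,\delta)$-separated} if any two of its points are at distance at
least $\delta$ after $k$ iterations, for some $0\leq k<K$. If, for a fixed
$\delta>0$ and all large $K$, there is such a set with at least $e^{HK}$
points, then $h(F)\geq H$.

Throughout the paper, $f(x)=1-\mu x^2$ on $[-1,1]$, where
$\mu=1.40115\ldots$ is the limit of the period doubling cascade. Its
{\em renormalizations} are the even unimodal maps given by
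$$f_0=f,\qquad \lambda_n=-f_n(1),\qquad
f_{n+1}(x)=-\lambda_n^{-1}f_n\big(f_n(\lambda_nx)\big).$$
For the first part of the next theorem see \cite{CE80,MS93}, and for the
second see \cite{S92,Mc96,Ly99}.

\begin{thm}\label{renorm}
\begin{enumerate}
\item The map $f$ has exactly one periodic orbit of period $2^n$ for every
$n\geq 0$, and no other periodic orbit. All of them are hyperbolic and
repelling.
\item The maps $f_n$ converge exponentially fast, uniformly on a complex
neighborhood of $[-1,1]$, to the Feigenbaum function $f_*$.
\end{enumerate}
\end{thm}

The function $f_*$ is known rigorously through the computer-assisted work
of Lanford \cite{La82}; see \cite{BOT21} for bounds of much higher
precision. The following rough form is enough for us.

\begin{thm}\label{lanford}
On $[-1,1]$ we have
\begin{align*}
f_*(x)={}&1-1.527633x^2+0.104815x^4+0.026706x^6\\
&-0.003527x^8+0.000082x^{10}+0.000025x^{12}+\varrho(x),
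\end{align*}
where $|\varrho|<10^{-4}$, $|\varrho'|<10^{-4}$ and $|\varrho''|<10^{-3}$.
\end{thm}

Put $\lambda=-f_*(1)$. Define $p,\alpha\in(0,1)$ by $f_*(p)=p$ and
$f_*(\alpha)=\lambda^2\alpha$, and put $\beta=-\lambda\alpha$ and
$\sigma=|f_*'(\alpha)|$. Theorem \ref{lanford} gives
\begin{equation}\label{numbers}
\begin{gathered}
0.399<\lambda<0.4,\qquad 0.758<f_*(\lambda)<0.76,\qquad 0.549<p<0.55,\\
0.775<\alpha<0.777,\qquad 2.13<\sigma<2.14,\\
|f_*'|>2.09\quad\text{and}\quad |f_*''|<2.11\quad\text{on }[0.758,1].
\end{gathered}
\end{equation}

We also need Mergelyan's theorem.

\begin{thm}\cite[Theorem 20.5]{R87}\label{mergelyan}
Let $\Sigma\subset\mathbb C$ be compact with connected complement. Then
every function which is continuous on $\Sigma$ and holomorphic in its
interior is a uniform limit of polynomials on $\Sigma$.
\end{thm}

If the set and the function are symmetric under complex conjugation, then
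the polynomials can be taken with real coefficients.

\section{The structure of the product of two solenoids}

We first recall the usual description of the periodic intervals of $f$,
see \cite{CE80,MS93}. Let $K_n=[-\lambda_n,1]$ and
$$h_{n,0}(x)=-\lambda_nx,\qquad
h_{n,1}=(f_n|_{[0,1]})^{-1}\circ h_{n,0}.$$
These maps send $K_{n+1}$ onto $[-\lambda_n,\lambda_n\lambda_{n+1}]$ and
$[f_n(\lambda_n),1]$ respectively, and both conjugate $f_{n+1}$ to $f_n^2$.
The two intervals are exchanged by $f_n$, and the fixed point $p_n$ of
$f_n$ lies strictly between them.

For a word $s=s_0\cdots s_{n-1}$ over $\{0,1\}$ put
$H_s=h_{0,s_0}\circ\cdots\circ h_{n-1,s_{n-1}}$. We call $H_s(K_n)$ an
{\em interval of level $n$}. The $2^n$ intervals of level $n$ are pairwise
disjoint and are permuted cyclically by $f$. The points $H_s(p_n)$ form
the periodic orbit of period $2^n$.

Let $X$ be the set of points which are periodic or belong to an interval
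of every level. A point of $X\cap H_s(K_n)$ either equals $H_s(p_n)$ or
lies in one of the two intervals of level $n+1$ inside $H_s(K_n)$.

\begin{lem}\label{gaps}
The lengths of the intervals of level $n$ tend to $0$. There is
$c\in(0,1)$ such that $\operatorname{dist}(A,X\setminus A)\geq c^n$ for
every interval $A$ of level $n\geq 1$.
\end{lem}

\begin{proof}
By Theorem \ref{renorm} and \eqref{numbers}, $|h_{n,i}'|<1/2$ for large
$n$, which gives the first statement. Also, there is $c\in(0,1)$ such that
$|h_{n,i}'|\geq c$ and
$\operatorname{dist}(p_n,h_{n,i}(K_{n+1}))\geq c$ for all $n$ and $i$.
Given $x\in X\setminus A$, let $H_s(K_j)$ be the interval of highest level
containing both $x$ and $A$. Then $j<n$, and the point $H_s(p_j)$ equals
$x$ or separates $x$ from $A$. Hence
$\operatorname{dist}(x,A)\geq c^{j+1}\geq c^n$.
\end{proof}

Let $U_n$ and $V_n$ be the maps $H_s$ given by the first $n$ letters of
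$1010\cdots$ and of $0101\cdots$ respectively. Define $a$ and $b$ by
$$\{a\}=\bigcap_n U_n(K_n),\qquad \{b\}=\bigcap_n V_n(K_n).$$
Each of the two sequences is a shift of the other. For this reason $X$ has
the same scaling rate at $a$ and at $b$.

\begin{defn}
The {\em depth} of $x\in X\setminus\{a\}$ at $a$ is the largest $n$ with
$x\in U_n(K_n)$. Such a point is called {\em near} if $x=U_n(p_n)$, and
{\em far} otherwise. The same notions at $b$ are defined by means of
$V_n$.
\end{defn}

Below, the letter $x$ always refers to $a$, and the letter $y$ to $b$.

\begin{lem}\label{table}
There are $\kappa>0$ and numbers $u_{2i}>0$ with the following property.
Put $\xi=x-a$ and $\eta=\kappa(y-b)$. Then for all large $i$ we have
$u_{2i+2}<0.076\,u_{2i}$ and the bounds
$$
\begin{array}{ll|cc}
\text{depth}&\text{kind}&|\xi|/u_{2i}&|\eta|/u_{2i}\\ \hline
2i&\text{near}&[0.22,\,0.24]&[0.78,\,0.95]\\
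2i&\text{far}&[0.59,\,1.25]&[0.94,\,1.53]\\
2i+1&\text{near}&[0.145,\,0.179]&[0.087,\,0.096]\\
2i+1&\text{far}&[0.175,\,0.288]&[0.235,\,0.5]
\end{array}
$$
\end{lem}

\begin{proof}
Write $a=U_n(a_n)$ and $b=V_n(b_n)$, and put $u_n=|U_n'(a_n)|$ and
$v_n=|V_n'(b_n)|$. The maps $h_{n,0},h_{n,1}$ converge exponentially fast
in $C^2$ to contractions $h_0,h_1$, with $h_0(\alpha)=\beta$ and
$h_1(\beta)=\alpha$. Hence $(a_n,b_n)$ converges exponentially fast to
$(\alpha,\beta)$ along even $n$, and to $(\beta,\alpha)$ along odd $n$.
Since $h_1'(\beta)=\lambda/\sigma$, we get
\begin{equation}\label{scales}
\frac{u_{2i+1}}{u_{2i}},\ \frac{v_{2i+2}}{v_{2i+1}}\to\frac\lambda\sigma,
\qquad
\frac{u_{2i+2}}{u_{2i+1}},\ \frac{v_{2i+1}}{v_{2i}}\to\lambda,
\end{equation}
again exponentially fast. So $\kappa=\lim u_{2i}/v_{2i}$ exists in
$(0,\infty)$, and $u_{2i+2}/u_{2i}\to\lambda^2/\sigma<0.076$.

Next we bound the distortion. Let $\nu(H)=\sup|H''/H'|$, so that
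$\nu(H\circ h)\leq\nu(h)+\nu(H)\sup|h'|$. We have
$$|h_1'|=\frac{\lambda}{|f_*'|}\circ h_1<0.192,\qquad
\Big|\frac{h_1''}{h_1'}\Big|
=\frac{\lambda|f_*''|}{|f_*'|^2}\circ h_1<0.194 .$$
Thus $\nu(H_{s0})\leq 0.4\,\nu(H_s)$ and
$\nu(H_{s1})\leq 0.194+0.192\,\nu(H_s)$ for all long words $s$. It follows
that for a long alternating word $s$ we have $\nu(H_s)<0.09$ if $s$ ends
with $0$, and $\nu(H_s)<0.22$ if $s$ ends with $1$. The marked point
($a_n$ or $b_n$) is close to $\alpha$ in the first case, and to $\beta$ in
the second. If $\nu(H)\leq\nu$ and $|t-t_0|=d$, then integration gives
\begin{equation}\label{distortion}
\frac{1-e^{-\nu d}}{\nu}\leq\frac{|H(t)-H(t_0)|}{|H'(t_0)|}
\leq\frac{e^{\nu d}-1}{\nu}.
\end{equation}

Case 1. The marked point is close to $\alpha$. By \eqref{numbers},
$d\in(0.225,0.228)$ for the near point and $d\in(0.615,1.177)$ for far
points. The middle term of \eqref{distortion} then lies in
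$[0.222,0.231]$ and in $[0.598,1.242]$ respectively.

Case 2. The marked point is close to $\beta$. Now $d\in(0.858,0.861)$ for
the near point and $d\in(1.067,1.311)$ for far points. The middle term
lies in $[0.781,0.949]$ and in $[0.95,1.52]$ respectively.

At even depths $x$ is in Case 1 and $y$ is in Case 2, and at odd depths
the roles are reversed. The table follows from \eqref{scales}, since
$0.1864<\lambda/\sigma<0.1878$.
\end{proof}

Let $T=f\times f$ and $o=(a,b)$, and put
$$B_n=U_n(K_n)\times V_n(K_n),\qquad
M=\bigcap_{n\geq0}\ \bigcup_{0\leq k<2^n}T^k(B_n).$$
The $2^n$ rectangles $T^k(B_n)$ are permuted cyclically by $T$, and their
projections to either axis are pairwise disjoint. In particular, an orbit
which meets $B_n$ returns to it exactly once in every $2^n$ steps. We
define two quartic forms in $\xi$ and $\eta$:
$$\Phi=\tfrac12\big(\xi^2-\tfrac19\eta^2\big)\big(2\eta^2-\xi^2\big),
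\qquad R=(\xi^2+\eta^2)^2 .$$
Note that $|\Phi|\leq R$ on $\mathbb R^2$.

\begin{prop}\label{cone}
There is $\gamma\in(0,1/10)$ such that for every large $N$,
\begin{enumerate}
\item $\Phi\geq0$ on $M\cap B_N$;
\item every periodic orbit of $T$ which meets $B_N$ contains a point
$w\in B_N$ with $\Phi(w)\leq-6\gamma R(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A point $(x,y)\neq o$ of $M\cap B_N$ lies in $T^{2^n}(B_{n+1})$ for
some $n\geq N$. So $x$ and $y$ are both far of depth $n$. By Lemma
\ref{table}, $0.35\leq|\xi/\eta|\leq1.34$, and hence $\Phi(x,y)\geq0$.

(2) By homogeneity and compactness, there is $\gamma\in(0,1/10)$ such that
$\Phi\leq-6\gamma R$ whenever $|\xi|\leq0.31|\eta|$ or
$|\xi|\geq1.5|\eta|$. Let $2^n$ and $2^m$ be the periods of the first and
the second coordinate of the orbit. Then $n,m\geq N$.

Case 1. $n\geq m$. Take the point $(x,y)$ of the orbit with $x=U_n(p_n)$.
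It lies in $B_N$, and the depth of $y$ is between $N$ and $m$. If this
depth is $n$, then $y=V_n(p_n)$ is near. In this situation
$|\xi/\eta|\leq0.24/0.78<0.31$ for even $n$, and
$|\xi/\eta|\geq0.145/0.096>1.5$ for odd $n$. Suppose that the depth of $y$
is less than $n$. The lower bounds for near points in Lemma \ref{table}
hold for far points too, and they decrease with the depth. Therefore
$$|\xi/\eta|\leq\max\Big\{\frac{0.179}{0.78},
\frac{0.24\cdot0.076}{0.087}\Big\}<0.31 .$$

Case 2. $n<m$. Take the point with $y=V_m(p_m)$. It lies in $B_N$, and the
depth of $x$ is less than $m$. In the same way,
\[|\xi/\eta|\geq\min\Big\{\frac{0.22}{0.096},
\frac{0.145}{0.95\cdot0.076}\Big\}>1.5 .\qedhere\]
\end{proof}

\section{Construction of the fibre maps}

For a polynomial $g(w,z)$, where $w=(x,y)$, we write $g_w=g(w,\cdot)$ and
$$g_w^k=g_{T^{k-1}w}\circ\cdots\circ g_{Tw}\circ g_w .$$
On $\mathbb C^2$ we use the maximum norm. Since $|f'(x)|\leq3$ for complex
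$|x|\leq1.07$, the map $T$ expands distances by a factor at most $3$ near
the real square.

\subsection{A family of polynomials}
Fix an integer $q\geq2$. Put $\Lambda=10^{22}$ and
\begin{gather*}
Y=[-1-4\gamma,1+4\gamma],\qquad D=\{z\in\mathbb C:|z|\leq1+2\gamma\},
\qquad J=D\cap\mathbb R,\\
Z=\{z\in\mathbb C:|z|\leq(1+3\gamma)/\Lambda\}.
\end{gather*}
Fix pairwise disjoint nondegenerate closed intervals
$J_1,\ldots,J_q\subset[1/2,1]$. Choose a $C^1$ map
$E_0:Y\to\operatorname{int}Y$ with $E_0(z)=\Lambda z$ on $Z\cap\mathbb R$
such that
\begin{enumerate}
\item[(E1)] $E_0'>0$ on $Y^-=[\min Y,(1+3\gamma)/\Lambda]$;
\item[(E2)] $E_0<-1/2$ and $E_0'<1/2$ on $[\min Y,-1/2]$;
\item[(E3)] $J\subset\operatorname{int}E_0(J_i)$ for $1\leq i\leq q$.
\end{enumerate}
Extend $E_0$ to $Z$ by $\Lambda z$, and let $L=1+\max_Y|E_0'|$.

From now on $N=2n_0$ is a large even integer. We shall put finitely many
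lower bounds on $N$, which depend only on $c,\kappa,\gamma,L$ and on the
results of section 3. Let
$$r_n=10^{-2^n},\qquad \varepsilon=r_{n_0},\qquad \rho=3^{-2^{n_0}}.$$
Note that $r_{n+1}=r_n^2$. For large $N$ we have $4\rho<c^N$ and
\begin{equation}\label{small}
\varepsilon\|w-o\|^4\leq\tfrac{\gamma}{10}R(w)
\qquad\text{for all }w\in\mathbb R^2 .
\end{equation}
For $0\leq k<2^N$, let $\widehat B^k$ be the open $\rho$-neighborhood of
$T^k(B_N)$ in $\mathbb C^2$.

Our parameter $\tau$ is a complex polynomial of degree at most $3$ in the
two coordinates of $w-o$. Its norm $\|\tau\|$ is the sum of the moduli of
its ten coefficients. We denote by $j^3$ the Taylor polynomial of degree
$3$ at $o$ with respect to $w$. Put
$$P_\tau(w,z)=\tau(w)+\Phi(w)+(z-1)R(w).$$

\begin{lem}\label{family}
There is a polynomial $g$ in $w$, $z$ and $\tau$, with real coefficients,
which has the following properties for $\|\tau\|<\varepsilon$.
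\begin{enumerate}
\item If $\tau$ is real, then $g_w(Y)\subset Y$ for all $w\in[-1,1]^2$.
\item If $w\in X^2$ lies in no rectangle $T^k(B_N)$, then $|g_w'|<1/2$
on $Y$.
\item $|g_w(z)-P_\tau(w,z)|\leq\varepsilon\|w-o\|^4$ for
$w\in\widehat B^0$ and $|z|\leq4$.
\item For $w\in\widehat B^k$ with $k\neq0$, the map $g_w$ is close to
$E_0$, in $C^1$ on $Y$ and uniformly on $Z$. The accuracy is uniform in
$w$ and $\tau$, and can be prescribed arbitrarily after $N$ is fixed.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{mergelyan} to $E_0'$ on $Y\cup Z$ and integrate. This
gives a real polynomial $E$ with $E(Y)\subset\operatorname{int}Y$ which is
as close to $E_0$ as we wish in the sense of (4).

Let $\Sigma\subset\mathbb C$ be the union of $[-1,1]$ and the closed
$\rho$-neighborhoods of the intervals of level $N$. By Lemma \ref{gaps}
these neighborhoods are disjoint, so $\Sigma$ has connected complement.
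For each interval $A$ of level $N$, take a continuous function
$\varphi_A:\Sigma\to[0,1]$ which equals $1$ on the $\rho$-neighborhood of
$A$ and vanishes outside its $2\rho$-neighborhood. It vanishes on
$X\setminus A$. If $T^k(B_N)=A\times A'$, put
$\chi_k(x,y)=\varphi_A(x)\varphi_{A'}(y)$. Consider
$$g^\circ=\chi_0P_\tau+\sum_{k\neq0}\chi_kE .$$
This function equals $P_\tau$ over $\widehat B^0$, equals $E$ over the
other sets $\widehat B^k$, and vanishes over the points in (2). For real
$w$ and $\tau$ and for $z\in Y$, its value is a convex combination of $0$,
$E(z)$ and $P_\tau(w,z)$. Since $N$ is large, $|P_\tau(w,z)|<1$ where
$\chi_0(w)\neq0$. So these values lie in a compact subset of
$\operatorname{int}Y$.

Replace each $\varphi_A$ by a real polynomial which is close to it on
$\Sigma$. Call the resulting polynomial $\tilde g$, and put
$g=\tilde g-j^3(\tilde g-P_\tau)$. As the approximations improve, Cauchy's
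estimates show that $g\to g^\circ$ uniformly for $w\in\Sigma^2$,
$|z|\leq4$ and $\|\tau\|<\varepsilon$. This gives (1), (2) and (4).
Finally, $g-P_\tau$ vanishes to order $4$ at $o$. By the Schwarz lemma,
over $\widehat B^0$ its modulus is at most $(\|w-o\|/\rho)^4$ times its
supremum there. This gives (3).
\end{proof}

We fix such a $g$, with the accuracy in (4) so good that the following
holds for $w\in\widehat B^k$, $k\neq0$. If $w$ and $\tau$ are real, then
$g_w$ satisfies (E1)--(E3) and $|g_w'|\leq L$ on $Y$. By Rouch\'e's
theorem, $g_w$ has an inverse branch $e_w:D\to Z$, which is holomorphic in
all variables and close to $z/\Lambda$. We require that
\begin{equation}\label{branch}
|e_w'|\leq2/\Lambda\ \text{ on }D,\qquad |e_w(0)|\leq r_N^{10}/4 .
\end{equation}
For real $\tau$ and $w\in B_N$, Lemma \ref{family}(3), \eqref{small} and
Cauchy's estimate give
\begin{equation}\label{monotone}
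0\leq g_w'\leq1\quad\text{on }Y.
\end{equation}

\subsection{Choice of the parameter}
The fibre over a point $w$ close to $o$ is mapped into a very short
interval close to $\tau(w)$. We choose $\tau$ so that $\tau(w)$ is also
very close to a repelling orbit.

Let $W_n\subset\mathbb C^2$ be the open $r_n$-neighborhood of $B_N$ if
$n_0\leq n\leq N$, and of $M\cap B_n$ if $n>N$. These sets decrease, and
$W_n$ contains the polydisc of radius $r_n$ about $o$.

Start with $\tau_{n_0-1}=0$. For $n\geq n_0$ we shall construct real
parameters $\tau_n$ and holomorphic maps
$$\Psi_n:W_n\times\Omega_n\times D\to D,\qquad\text{where }
\Omega_n=\{\tau:\|\tau-\tau_{n-1}\|<r_n\}.$$
They will be real at real points, and have the three properties below.
Here
$$\Delta_n(w,\tau)=\Psi_n(w,\tau,0)-\Psi_{n-1}(w,\tau,0),
\qquad \Psi_{n_0-1}=0 .$$
\begin{enumerate}
\item[(A)] Let $z_1=\Psi_n(w,\tau,z)$ and $z_{k+1}=g_{T^kw}(z_k)$. Then
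$z_{2^n}=z$. For $0<k<2^n$ we have $z_k\in D$, and $z_k\in Z$ unless $2^N$
divides $k$.
\item[(B)] $|\partial_z\Psi_n|\leq r_n^{20}C^{-n-1}$ and
$|\Delta_n|\leq r_n^{10}$.
\item[(C)] $\tau_n=\sum_{l=n_0}^nj^3\Delta_l(\cdot,\tau_n)$ and
$\|\tau_n-\tau_{n-1}\|\leq20r_n^7$.
\end{enumerate}
The constant $C\geq2$ is chosen, by Lemma \ref{gaps}, so that
\begin{equation}\label{lower}
R\geq4C^{-n}\quad\text{on }M\cap(B_n\setminus B_{n+1}),\text{ for all }
n\geq1 .
\end{equation}
It depends only on $c$ and $\kappa$.

By (C), the ball $\Omega_{n+1}$ lies in the closed ball $\Omega_n'$ which
has the same center as $\Omega_n$ and half its radius. By (B) and Cauchy's
estimates,
\begin{equation}\label{jets}
\|j^3\Delta_n(\cdot,\tau)\|\leq10r_n^7\qquad\text{for }\tau\in\Omega_n .
\end{equation}
If the construction can be done for all $n$, then
$\tau_\infty=\lim\tau_n$ lies in every $\Omega_n$ and satisfies
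$\tau_\infty=\sum_{l\geq n_0}j^3\Delta_l(\cdot,\tau_\infty)$.

\begin{lem}\label{contact}
Let $n_0\leq t\leq\infty$, and suppose that {\rm(A)--(C)} hold for all
integers $n$ with $n_0\leq n\leq t$. For such an $n$, let $w\in W_n$ with
$\|w-o\|\geq r_{n+1}$. Then
$$|\Psi_n(w,\tau_t,z)-\tau_t(w)|\leq\varepsilon\|w-o\|^4
\qquad\text{for all }z\in D.$$
\end{lem}

\begin{proof}
Let $s=\|w-o\|$, and omit the argument $\tau_t$. The difference in
question equals
$$\big(\Psi_n(w,z)-\Psi_n(w,0)\big)
+\sum_{l\leq n}(\Delta_l-j^3\Delta_l)(w)-\sum_{n<l\leq t}j^3\Delta_l(w).$$
The first term has modulus at most $2r_n^{20}\leq2r_{n+1}^6s^4$.

At $w$, the homogeneous part of degree $i$ of $\Delta_l$ has modulus at
most $r_l^{10}(s/r_l)^i$. If $s\leq r_l/2$, then $l\leq n$, and summing
over $i\geq4$ gives $|(\Delta_l-j^3\Delta_l)(w)|\leq2r_l^6s^4$. If
$s>r_l/2$, then summing over $i\leq3$ gives
$|j^3\Delta_l(w)|\leq30r_l^6s^4$. If in addition $l\leq n$, then
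$|\Delta_l(w)|\leq r_l^{10}\leq16r_l^6s^4$. So the total is at most
$48s^4\sum_{l\geq n_0}r_l^6\leq\varepsilon s^4$.
\end{proof}

\begin{prop}\label{parameter}
If $N$ is large, then there are $\tau_n$ and $\Psi_n$ satisfying
{\rm(A)--(C)} for all $n\geq n_0$.
\end{prop}

\begin{proof}
We first show how $\tau_n$ is found.

{\bf Claim:} If the construction is complete below $n$, and $\Psi_n$
satisfies (A) and (B), then there is a real $\tau_n$ satisfying (C).

{\bf Proof of the Claim:} Let
$\Theta(\tau)=\sum_{l=n_0}^nj^3\Delta_l(\cdot,\tau)$. By \eqref{jets} and
Cauchy's estimate, the $l$-th term has Lipschitz constant at most
$20r_l^6$ on $\Omega_l'\supset\Omega_n'$. So $\Theta$ has Lipschitz
constant at most $1/2$ on $\Omega_n'$. Moreover
$\|\Theta(\tau_{n-1})-\tau_{n-1}\|\leq10r_n^7$. Hence the iterates of
$\tau_{n-1}$ under $\Theta$ converge to a real fixed point within
$20r_n^7$ of $\tau_{n-1}$. The Claim is proved.

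\smallskip

Let $n\leq N$. For $w\in W_n$ and $0<k<2^n$, the point $T^kw$ is within
$3^{2^n}r_n<\rho$ of $T^k(B_N)$. So we can put
$$\Psi_n(w,\tau,\cdot)=e_{Tw}\circ e_{T^2w}\circ\cdots\circ
e_{T^{2^n-1}w}.$$
Property (A) is clear. By \eqref{branch} we have
$|\Psi_n(w,\tau,0)|\leq r_N^{10}/2$. As $n_0$ is large, we also have
$|\partial_z\Psi_n|\leq10^{-21(2^n-1)}\leq r_n^{20}C^{-n-1}$. So (B)
holds.

Now let $n\geq N$, and suppose that the construction is complete up to
$n$. Let $(w,\tau,z)\in W_{n+1}\times\Omega_{n+1}\times D$, and put
$w'=T^{2^n}w$. The point $w$ is within $r_{n+1}$ of $M\cap B_{n+1}$. Hence
there is $\omega\in M\cap(B_n\setminus B_{n+1})$ with
$$\|w'-\omega\|\leq3^{2^n}r_{n+1}=0.3^{2^n}r_n .$$
In particular $w'\in W_n$. We also have $\|\tau-\tau_n\|<r_n^2$.

The function $\Psi_n(v,\tau',z)-\tau'(v)$ of $(v,\tau')$ is holomorphic
and bounded by $3$ on the product of the balls of radius $r_n/2$ about
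$\omega$ and $\tau_n$. By the Schwarz lemma, its values at $(w',\tau)$ and
at $(\omega,\tau_n)$ differ by at most $12\cdot0.3^{2^n}$. Lemma
\ref{contact} applies at $\omega$ with $t=n$, because
$\|\omega-o\|\geq c^{n+1}\geq r_{n+1}$. Together with \eqref{small} this
gives
$$|\Psi_n(w',\tau,z)-\tau(w')|\leq\tfrac\gamma{10}R(\omega)
+12\cdot0.3^{2^n}.$$

The equation $g_{w'}(\zeta)=\Psi_n(w',\tau,z)$ can be written as
\begin{equation}\label{solve}
\zeta+\frac{g_{w'}(\zeta)-P_\tau(w',\zeta)}{R(w')}
=1-\frac{\Phi(w')}{R(w')}+\frac{\Psi_n(w',\tau,z)-\tau(w')}{R(w')}.
\end{equation}
By \eqref{lower}, $0.3^{2^n}/R(\omega)$ is as small as we wish when $N$ is
large. So $R(w')/R(\omega)$ is close to $1$, and $\Phi(w')/R(w')$ is close
to $\Phi(\omega)/R(\omega)$. The last number lies in $[0,1]$ by
Proposition \ref{cone}(1). Thus the right side of \eqref{solve} is within
$\gamma/2$ of $[0,1]$. By Lemma \ref{family}(3) and \eqref{small}, the
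fraction on the left has modulus at most $\gamma/5$ for $|\zeta|\leq4$.

By Rouch\'e's theorem, \eqref{solve} has exactly one solution with
$|\zeta|<3$. It is within $\gamma$ of $[0,1]$, so it lies in $D$. It is
holomorphic in $(w,\tau,z)$ and real at real points. Differentiating
\eqref{solve} and using \eqref{lower}, we get
$|\partial_z\zeta|\leq C^n\cdot r_n^{20}C^{-n-1}$. Define
$$\Psi_{n+1}(w,\tau,z)=\Psi_n(w,\tau,\zeta).$$
Property (A) follows from (A) for $\Psi_n$ at $w$ and at $w'$. Finally,
$$|\partial_z\Psi_{n+1}|\leq C^n\big(r_n^{20}C^{-n-1}\big)^2
=r_{n+1}^{20}C^{-n-2},\qquad
|\Delta_{n+1}|\leq2r_n^{20}C^{-n-1}\leq r_{n+1}^{10}.$$
This is (B), and the Claim completes the induction.
\end{proof}

\section{Entropy and periodic points}

In this section we fix $\tau=\tau_\infty$ and consider the polynomial
triangular map
$$F(w,z)=(Tw,g_w(z))$$
of $[-1,1]^2\times Y$ into itself. Put $\theta=4\cdot2^{-N/2}$. We assume
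that $N$ is so large that $\theta<1/2$ and $L^\theta<\sqrt2$.

For $w\in B_N\setminus\{o\}$, let $n(w)$ be the least $n\geq n_0$ with
$r_{n+1}\leq\|w-o\|$, and put $\ell(w)=2^{n(w)}$. If $n(w)>n_0$, then
$\|w-o\|<r_{n(w)}$. So in every case $w\in W_{n(w)}$.

\begin{lem}\label{passage}
Let $w\in B_N\setminus\{o\}$ and $\ell=\ell(w)$.
\begin{enumerate}
\item If $\Phi(w)\geq0$, then $g_w^\ell(J)\supset J$.
\item Let $z\in Y$. If $z\leq-1/2$, or if $\Phi(w)\leq-6\gamma R(w)$, then
$g_w^\ell(z)\leq-1/2$.
\item If $w\in X^2\cap(B_j\setminus B_{j+1})$, then $\ell\leq2^{j/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Psi=\Psi_{n(w)}(w,\tau,\cdot)$, $\Phi=\Phi(w)$ and $R=R(w)$. By
Lemmas \ref{family}(3) and \ref{contact} and by \eqref{small},
\begin{equation}\label{compare}
\big|g_w(z)-\Psi(z')-\Phi-(z-1)R\big|\leq\gamma R/5
\qquad\text{for all }z\in Y,\ z'\in J.
\end{equation}

(1) Since $0\leq\Phi\leq R$, \eqref{compare} gives
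$g_w(-1)<\Psi(z')<g_w(1+2\gamma)$ for all $z'\in J$. So
$g_w(J)\supset\Psi(J)$. By (A), the next $\ell-1$ fibre maps send
$\Psi(J)$ onto $J$.

(2) In both cases $\Phi+(z-1)R\leq-2\gamma R$, so $g_w(z)<\Psi(-1/2)$. Let
$z_1=\Psi(-1/2),z_2,\ldots,z_\ell=-1/2$ be the orbit in (A). We show by
induction that $g_w^k(z)\leq z_k$. If $2^N$ divides $k$, then $g_{T^kw}$
is nondecreasing on $Y$ by \eqref{monotone}. Otherwise $z_k\in Y^-$, and
$g_{T^kw}$ is increasing on $Y^-$ by (E1). In either case the inequality
passes from $k$ to $k+1$.

(3) If $n(w)=n_0$, then $\ell=2^{N/2}\leq2^{j/2}$. Otherwise
$c^{j+1}\leq\|w-o\|<10^{-\ell}$ by Lemma \ref{gaps}. Then
$\ell<(j+1)\log_{10}(1/c)\leq2^{j/2}$, because $j\geq N$ is large.
\end{proof}

Suppose that $w$ is either the point $T(o)$ or a periodic point of $T$ in
$B_N$. Its forward orbit stays in $X^2\cap\bigcup_kT^k(B_N)$ and avoids
$o$. Define $k_0=0$ and
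$$k_{i+1}=\begin{cases}k_i+\ell(T^{k_i}w)&\text{if }T^{k_i}w\in B_N,\\
k_i+1&\text{otherwise.}\end{cases}$$
In the second case we call $k_i$ a {\em free time} of $w$.

\begin{lem}\label{free}
Let $K\geq1$ be arbitrary if $w=T(o)$, and let $K$ be the period if $w$ is
periodic. Then at least $(1-\theta)K$ of the times $0,\ldots,K-1$ are
free.
\end{lem}

\begin{proof}
In both cases, at most $K/2^j$ of the points $w,\ldots,T^{K-1}w$ lie in
$B_j$. By Lemma \ref{passage}(3), the number of times which are not free
is at most $\sum_{j\geq N}2^{j/2}K/2^j\leq\theta K$.
\end{proof}

\begin{prop}\label{entropy}
We have $h(F)\geq\frac12\log q$.
\end{prop}

\begin{proof}
Let $w=T(o)$, whose orbit lies in $M$. For every free time $k_i$, let
$A_i$ be any one of the intervals $J_1,\ldots,J_q$. For the other times
$k_i$, let $A_i=J$. By (E3), Proposition \ref{cone}(1) and Lemma
\ref{passage}(1),
$$g_{T^{k_i}w}^{k_{i+1}-k_i}(A_i)\supset J\supset A_{i+1}
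\qquad\text{for all }i.$$
So there is $z\in J$ with $g_w^{k_i}(z)\in A_i$ for all $i$. Let $\delta$
be the least distance between two of the intervals $J_1,\ldots,J_q$.
Varying the choices at the free times below $K$, we obtain a
$(K,\delta)$-separated set. By Lemma \ref{free} it has at least $q^{K/2}$
points.
\end{proof}

\begin{prop}\label{periodic}
Over every periodic orbit of $T$ there is exactly one periodic orbit of
$F$. It has the same period, and it is hyperbolic.
\end{prop}

\begin{proof}
Let $K$ be the period. We first find a point $w$ of the orbit such that
$\max_Y|(g_w^K)'|<1$.

Case 1. The orbit does not meet $B_N$. Then it meets no rectangle
$T^k(B_N)$, and any of its points will do by Lemma \ref{family}(2).

Case 2. The orbit meets $B_N$. Take $w$ as in Proposition \ref{cone}(2),
and let $z\in Y$. By Lemma \ref{passage}(2), $g_w^{k_1}(z)\leq-1/2$. By
the same lemma and (E2), $g_w^{k_i}(z)\leq-1/2$ for all $i\geq1$. The time
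$k_0$ is not free. So along the orbit of $z$ the derivative of the fibre
map has modulus at most $1/2$ at every free time, and at most $L$ at every
other time. Lemma \ref{free} gives
$$|(g_w^K)'(z)|\leq2^{-(1-\theta)K}L^{\theta K}<1 .$$

In both cases $g_w^K$ is a contraction of $Y$. It has one fixed point and
no other periodic point. The derivative of $F^K$ at the corresponding
point is a triangular matrix. Its first two diagonal entries have modulus
greater than $1$ by Theorem \ref{renorm}(1), and the third has modulus
less than $1$.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
For every $d\geq3$ and every $H>0$, there is a polynomial triangular map
$F:I^d\to I^d$ such that
\begin{enumerate}
\item $F$ is of type $2^\infty$;
\item $h(F)\geq H$;
\item every periodic point of $F$ is hyperbolic;
\item $\#Fix(F^k)=(2^{v+1}-1)^2<4k^2$ for every $k\geq1$, where $2^v$ is
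the largest power of $2$ dividing $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $d=3$. Choose $q\geq e^{2H}$, take the map $F$ constructed above, and
rescale each coordinate affinely to $I$. Proposition \ref{entropy} gives
(2). By Proposition \ref{periodic}, (3) holds and $F$ has as many periodic
points of each period as $f\times f$. By Theorem \ref{renorm}(1), the map
$f\times f$ is of type $2^\infty$ and $\#Fix(f^k)=1+2+\cdots+2^v$. This
gives (1) and (4). For $d>3$, add $d-3$ coordinate functions which are
constant and equal to $1/2$.
\end{proof}

For an interval map \cite{M79}, and for a $C^2$ diffeomorphism of a compact
surface \cite{Ka80}, positive entropy forces the number of periodic points
to grow exponentially along a sequence of periods. Theorem \ref{main}
shows that this fails in our setting.

\begin{cor}
There is a polynomial triangular map $F$ of $I^3$ with $h(F)>0$ such that
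$\lim_{k\to\infty}\frac1k\log\#Fix(F^k)=0$, and no iterate of $F$ has a
subsystem conjugate to the full shift on two symbols.
\end{cor}

\begin{proof}
The limit is zero by Theorem \ref{main}(4). A subsystem of this kind would
give a period divisible by $3$.
\end{proof}

\begin{rem}
The second copy of $f$ is needed for Proposition \ref{cone}. A nonzero
analytic function of one variable changes sign only finitely often near a
point. So it cannot be nonnegative on the solenoid and negative on a
sequence of periodic points which interlaces with it. For this reason our
method does not apply to the square.
\end{rem}

\noindent{\bf Question:} Is there a polynomial, or a real analytic,
triangular map of $I^2$ of type $2^\infty$ with positive entropy?

\end{document}
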